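\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Long Products of Dependent Ginibre Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of $m$ complex Ginibre matrices of order $n$ when the factors are dependent and $m$ grows with $n$. If the factors are jointly circular Gaussian with an arbitrary $m\times m$ correlation matrix and $m=o(n)$, the $m$-th roots of the eigenvalues obey the circular law almost surely. The error bound is uniform in the correlations and gives a local law at every point of the plane. For words in independent Ginibre matrices we remove the restriction on $m$, provided that some letter is rare and the gaps between its occurrences are $o(n)$. It follows that the Lyapunov spectrum obeys Newman's triangle law when the factors are selected by any ergodic process with infinitely many states. No mixing or entropy assumption is needed.
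\end{abstract}

\maketitle

\section{Introduction and Formulation of Results}

A product of $m$ independent random matrices has the same limiting eigenvalue distribution as the $m$-th power of a single one. This suggests that the limit has little to do with independence. We confirm this for a large class of Gaussian products. The class includes products that are arbitrarily long compared with the number of random variables from which they are built.

\subsection{The Circular Law for Products}

\begin{definition}
The \emph{empirical spectral distribution} (ESD) of a square matrix $A$ is the uniform probability measure $\mu_A$ on its eigenvalues, counted with multiplicity. The \emph{circular law} $\mu_\circ$ is the uniform probability measure on the unit disk. A \emph{Ginibre matrix} of order $n$ has independent centered circular complex Gaussian entries of variance $1/n$.
\end{definition}

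Given matrices $X_1,\dots,X_m$ of order $n$, set
\begin{equation}\label{def-Y}
P=X_1X_2\cdots X_m,\qquad
Y=\begin{pmatrix}
0&X_1& & \\
 &\ddots&\ddots& \\
 & &0&X_{m-1}\\
X_m& & &0
\end{pmatrix}.
\end{equation}
Since $\det(z-Y)=\det(z^m-P)$, the eigenvalues of $Y$ are all the $m$-th roots of the eigenvalues of $P$. For fixed $m$, the convergence $\mu_Y\to\mu_\circ$ says that $\mu_P$ tends to the $m$-th power of the circular law, whose density on the unit disk is $\frac1{m\pi}|z|^{2/m-2}$. The formulation in terms of $Y$ remains meaningful when $m\to\infty$.

The case $m=1$ is the classical circular law \cite{ginibre,taovu}. For a fixed number of independent factors, the limit was found by Burda, Janik and Waclaw \cite{burda}. Its universality was proved by G\"otze and Tikhomirov \cite{gotze} for the expected ESD, and by O'Rourke and Soshnikov \cite{os} in the almost sure sense. Nemish \cite{nemish} obtained a local version. Jiang and Qi \cite{jiangqi} allowed any number of independent Ginibre factors. The recent theorem of Han and Song \cite{hansong} on doubly stochastic variance profiles, applied to $Y$, extends this to non-Gaussian entries satisfying a mild continuity condition.

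For dependent factors, the closest results concern a fixed polynomial. Dubach and Peled \cite{dubach} showed that the limiting singular value distribution of a fixed word in independent Ginibre matrices depends only on its length. Han \cite{han1} proved that the ESD of every fixed polynomial in Ginibre matrices converges to the Brown measure. See \cite{collins,han2} for adjoints and non-Gaussian entries. The least singular value bound in \cite{han1} has constants that depend on the polynomial, so it does not apply when the length grows.

For infinite products, the counterpart of the circular law is the \emph{triangle law}: the exponentials of the Lyapunov exponents have limiting density $2r$ on $[0,1]$. It is due to Newman \cite{newman} and Isopi and Newman \cite{isopi}; see also \cite{abk,hanin}. In these works the factors are independent.

\subsection{Main Results}

Throughout, $G_1,G_2,\dots$ are independent Ginibre matrices of order $n$, and $K$ is an absolute constant whose value may differ between occurrences. Almost sure statements hold under any coupling of the matrices for different $n$.

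\begin{definition}
A \emph{Gaussian family} is a tuple $X_1,\dots,X_m$ of the form
\[
X_t=\sum_{a=1}^d c_{ta}G_a,\qquad c_{ta}\in\C,\qquad \sum_{a=1}^d|c_{ta}|^2=1 .
\]
Its \emph{correlation matrix} is $C_{st}=\sum_a c_{sa}\overline{c_{ta}}$. The family associated with a \emph{word} $w=a_1\cdots a_m$ is $X_t=G_{a_t}$.
\end{definition}

Every positive semidefinite matrix with unit diagonal is the correlation matrix of such a family. The identity gives independent factors, and the matrix of all ones gives a power. All data may depend on $n$.

\begin{theorem}[Arbitrary correlations]\label{thm:corr}
For every Gaussian family with $m\le n$ and every $f\in C_c^2(\C)$,
\[
\E\left|\int f\,\ud\mu_Y-\int f\,\ud\mu_\circ\right|\le K\,\frac mn\log\frac{en}{m}\int_\C|\Delta f(z)|\,\ud^2z .
\]
If $m/n\to0$, then $\mu_Y\to\mu_\circ$ weakly, with probability $1$.
\end{theorem}

\begin{remark}
The integral of $|\Delta f|$ is invariant under translations and dilations of $f$. Theorem \ref{thm:corr} is therefore also a local law, valid at the origin and at the edge as well as in the bulk. For fixed $m$ it is effective on every scale $\gg\sqrt{\log n/n}$, which is optimal up to the logarithm.
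\end{remark}

For words we can take $m$ arbitrarily large. Write $w$ around a circle, and let $\mathcal A$ be a nonempty set of letters that occur in $w$. Suppose that $r$ positions carry a letter of $\mathcal A$. Deleting them leaves $r$ \emph{runs}, some possibly empty. Let $L_i$ be the length of the $i$-th run, and $p_i$ the largest number of times that one letter occurs in it. Define
\begin{equation}\label{def-delta}
\delta_n(w)=\min_{\mathcal A}\ \frac1m\Big(r+\sum_{i=1}^r L_i\min\{1,p_i/n\}\Big).
\end{equation}
Note that $1/m\le\delta_n(w)\le1$.

\begin{theorem}[Words of arbitrary length]\label{thm:words}
For every word $w$ and every $f\in C_c^2(\C)$,
\[
\E\left|\int f\,\ud\mu_Y-\int f\,\ud\mu_\circ\right|
\le K\Big(\delta_n(w)+\frac{\log(en)}{\sqrt n}\Big)\int_\C|\Delta f(z)|\log\Big(e+\frac1{|z|}\Big)\ud^2z .
\]
If $w=w_n$ satisfies $\delta_n(w_n)\to0$, then $\mu_Y\to\mu_\circ$ weakly, with probability $1$.
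\end{theorem}

\begin{remark}
If some letter has frequency $\theta$ and the cyclic gaps between its occurrences are at most $L$, then $\delta_n(w)\le\theta+L/n$. Nothing is required of the other letters, or of $m$.

If every letter occurs at most $p$ times, then $\delta_n(w)\le p/m+p/n$. We may use Theorem \ref{thm:corr} when $m\le\sqrt{pn}$ and Theorem \ref{thm:words} otherwise. Thus the circular law holds for all words, of any length, with $p=o(n)$.
\end{remark}

Now let $(a_t)_{t\in\Z}$ be a stationary ergodic sequence of positive integers, independent of the matrices $G_a$, whose law does not depend on $n$. Write $s_1(B)\ge\dots\ge s_n(B)$ for the singular values of $B$. By Kingman's theorem the Lyapunov exponents
\[
\chi_j=\lim_{m\to\infty}\frac1m\log s_j(G_{a_1}\cdots G_{a_m})
\]
exist almost surely and are functions of the matrices $G_a$ alone. Put $\nu_n=\frac1n\sum_j\delta_{\exp\chi_j}$.

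\begin{theorem}[Triangle law under ergodic driving]\label{thm:lyap}
Let $\theta$ be the infimum of the nonzero probabilities $\Prob(a_0=a)$. For every $r>0$,
\[
\limsup_{n\to\infty}\E\left|\nu_n([0,r])-\min\{r^2,1\}\right|\le K_r\sqrt\theta,
\]
where $K_r$ depends only on $r$. In particular, if the law of $a_0$ has infinite support, then $\nu_n$ converges weakly in probability to the triangle law.
\end{theorem}

For example, $a_t$ may be the itinerary of an irrational rotation through any partition of the circle into countably many sets, infinitely many of which have positive measure. Such a sequence has zero entropy.

\begin{remark}
Our results have two limitations. First, the proofs use the complex Gaussian law, and we do not prove universality in the entries. Second, we do not settle all words. If $a_0$ takes $d$ values, Theorem \ref{thm:lyap} gives the triangle law only up to an error $K_r/\sqrt d$. We expect the exact law to hold in that case too. A typical word not covered by our theorems is a Fibonacci word of length at least $n$.
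\end{remark}

\section{Notation and Setup}\label{sec:setup}

The logarithmic potential of $\mu_\circ$ is $U(z)=(|z|^2-1)/2$ for $|z|\le1$ and $U(z)=\log|z|$ for $|z|>1$. For $z\ne0$, let
\[
\ell(z)=\log|\det(Y-z)|=\log|\det(P-z^m)|.
\]
Then
\begin{equation}\label{green}
\int f\,\ud\mu_Y-\int f\,\ud\mu_\circ=\frac1{2\pi}\int_\C\Delta f(z)\Big(\frac{\ell(z)}{mn}-U(z)\Big)\ud^2z .
\end{equation}
For a matrix $B$ of order $n$ and $\lambda\neq0$ we also use
\begin{equation}\label{def-N}
N(B,\lambda)=\sum_{j=1}^n\log\max\{s_j(B),|\lambda|\}
=\max_{0\le k\le n}\log\big(|\lambda|^{n-k}\|{\textstyle\bigwedge^k}B\|\big),
\end{equation}
and we abbreviate $N(z)=N(P,z^m)$. The second expression in \eqref{def-N} and Weyl's inequalities give
\begin{equation}\label{weyl}
N(BB',\lambda\lambda')\le N(B,\lambda)+N(B',\lambda'),\qquad \ell(z)\le N(z)+n\log2 .
\end{equation}

Let $Z$ be a $k\times k$ corner of a Ginibre matrix of order $n$. Then $n^k|\det Z|^2$ is a product of independent Gamma variables with parameters $1,\dots,k$. The logarithm of the $j$-th one has mean at least $\log j-1/j$. Hence
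\begin{equation}\label{logdet}
\E\log|\det Z|^2\ge-n-\log(en)\ge-2n .
\end{equation}
The law of $Y$ is invariant under $Y\mapsto e^{i\varphi}Y$, and the average over $\varphi$ of $\log|e^{i\varphi}\lambda-z|$ is $\log\max\{|\lambda|,|z|\}$. Together with \eqref{logdet}, this yields
\begin{equation}\label{trivial}
\E\ell(z)\ge\max\Big\{mn\log|z|,\ -\frac m2\big(n+\log(en)\big)\Big\}.
\end{equation}

The theorems follow from four estimates. The first two are proved in Section \ref{sec:short} and the last two in Section \ref{sec:long}.

\begin{lemma}\label{lem:upper-short}
For every Gaussian family,
\[
\E e^{2\ell(z)}\le\exp\big\{2mnU(z)+m^2+m^2\log(1+n/m)\big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:lower-short}
For every Gaussian family with $m\le n$,
\[
\E\ell(z)\ge mnU(z)-Km^2\log(en/m).
\]
\end{lemma}

\begin{lemma}\label{lem:upper-long}
For every Gaussian family,
\[
\E\big(N(z)-mnU(z)\big)^+\le K\big(n+m\sqrt n\log(en)\big).
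\]
\end{lemma}

\begin{lemma}\label{lem:lower-long}
For every word $w$,
\[
\E\ell(z)\ge mnU(z)-Km\big(n\delta_n(w)+\log(en)\big)\log(e+1/|z|).
\]
\end{lemma}

The two lower bounds take the place of the usual least singular value estimate. For Lemma \ref{lem:lower-short}, we write a weighted negative moment of the determinant as an integral over positive definite $m\times m$ matrices, as in the work of Fyodorov \cite{fyodorov}. Oppenheim's inequality removes the correlations from the leading term. The noncompact directions of the integral are then controlled by a single weighted cyclic shift.

For Lemma \ref{lem:lower-long}, we use Herman's subharmonicity method \cite{herman} to degenerate the rare letters to a prescribed rank. This makes the determinant factor over the runs, however often the letters are repeated. Related comparisons between averaged and random Lyapunov exponents appear in \cite{avila,dedieu}.

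\section{Proof of Theorems \ref{thm:corr}, \ref{thm:words} and \ref{thm:lyap}}

We first record the concentration estimate needed for almost sure convergence.

\begin{lemma}\label{lem:conc}
For every Gaussian family and $z\ne0$, we have $\E|\ell(z)-\E\ell(z)|^4\le Km^4n^2$.
\end{lemma}

\begin{proof}
The Carbery--Wright inequality \cite{cw} states that a nonzero polynomial $R$ of degree at most $D$ in a standard Gaussian vector satisfies
\[
\Prob\big(|R|^{1/D}\le\alpha\,\E|R|^{1/D}\big)\le K\alpha,\qquad\alpha>0.
\]
Combined with Markov's inequality for the upper tail, it gives $\|\log|R|-\E\log|R|\|_4\le KD$.

The determinant $\det(Y-z)$ is a nonzero polynomial in the entries of the $G_a$. Let $\xi_i$ consist of the $i$-th rows of all the $G_a$. Only $m$ rows of $Y$ involve $\xi_i$, so the degree in $\xi_i$ is at most $m$. Thus $\|\ell-\E_{\xi_i}\ell\|_4\le Km$. The martingale differences obtained by revealing $\xi_1,\dots,\xi_n$ are conditional expectations of these variables. Burkholder's inequality finishes the proof.
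\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:corr} and \ref{thm:words}]
For an integrable real random variable $x$,
\begin{equation}\label{elementary}
\E|x|=2\E x^+-\E x,\qquad \E x^+\le\tfrac12\log\big(1+\E e^{2x}\big).
\end{equation}
Lemmas \ref{lem:upper-short} and \ref{lem:lower-short} therefore give $\E|\ell(z)-mnU(z)|\le Km^2\log(en/m)$ when $m\le n$.

For a word, we use Lemmas \ref{lem:upper-long} and \ref{lem:lower-long}, the second inequality in \eqref{weyl}, and $\delta_n(w)\ge1/m$. They give
\begin{multline}\label{words-L1}
\E\Big|\frac{\ell(z)}{mn}-U(z)\Big|+\E\Big|\frac{N(z)}{mn}-U(z)\Big|\\
\le K\Big(\delta_n(w)+\frac{\log(en)}{\sqrt n}\Big)\log\Big(e+\frac1{|z|}\Big).
\end{multline}
The inequalities in both theorems now follow from \eqref{green}.

By \eqref{green}, Lemma \ref{lem:conc} and Minkowski's inequality, the fourth central moment of $\int f\,\ud\mu_Y$ is $O_f(n^{-2})$. Under either convergence hypothesis, the Borel--Cantelli lemma shows that $\int f\,\ud\mu_Y\to\int f\,\ud\mu_\circ$ almost surely, simultaneously for a countable dense set of test functions. Since $\mu_\circ$ is a probability measure, weak convergence follows.
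\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
Fix a letter $b$ with $\theta_b=\Prob(a_0=b)>0$. Let $\Lambda_t$ be the length of the maximal interval containing $t$ on which $b$ does not occur, with $\Lambda_t=0$ if $a_t=b$. By ergodicity, $\Lambda_t$ is finite almost surely. Taking $\mathcal A=\{b\}$ in \eqref{def-delta} and treating separately the run that wraps around the circle, we get
\[
\delta_n(a_1\cdots a_m)\le\frac1m\sum_{t=1}^m\Big(\mathbf 1_{\{a_t=b\}}+\min\Big\{1,\frac{\Lambda_t}n\Big\}\Big)+\min\Big\{1,\frac{\Lambda_1+\Lambda_m}m\Big\}.
\]
This also holds if $b$ does not occur in the word, since the last term is then $1$. By stationarity,
\[
\limsup_{m\to\infty}\E\,\delta_n(a_1\cdots a_m)\le\theta_b+\E\min\{1,\Lambda_0/n\},
\]
and the right side tends to $\theta_b$ as $n\to\infty$.

Put $\Xi_n(s)=\frac1n\sum_j\max\{\chi_j,s\}$ and $u(s)=U(e^s)$. As $m\to\infty$, we have $N(e^s)/(mn)\to\Xi_n(s)$ almost surely. Apply \eqref{words-L1} conditionally on the word, use Fatou's lemma, and take the infimum over $b$. The result is
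\[
\limsup_{n\to\infty}\E|\Xi_n(s)-u(s)|\le K\theta\log(e+e^{-s}).
\]
The function $\Xi_n$ is convex, with right derivative $\nu_n([0,e^s])$. This derivative lies between the backward and forward difference quotients of step $\eta\in(0,1]$. Also, $u'(s)=\min\{e^{2s},1\}$ is $2$-Lipschitz. With $s=\log r$ we obtain
\[
\limsup_{n\to\infty}\E\big|\nu_n([0,r])-\min\{r^2,1\}\big|\le\eta+K_r\theta/\eta .
\]
Take $\eta=\sqrt\theta$ if $\theta>0$, and let $\eta\to0$ otherwise.
\end{proof}

\section{Proof of Lemmas \ref{lem:upper-short} and \ref{lem:lower-short}}\label{sec:short}

\subsection{Notation}
Let $q=|z|^2$. Let $S$ be the cyclic shift of order $m$, with $S_{t,t+1}=1$ and indices taken modulo $m$. Put $S_a=\diag(c_{1a},\dots,c_{ma})S$, so that $Y=\sum_aS_a\otimes G_a$. The entrywise product of matrices is denoted by $\circ$.

\subsection{The Second Moment}

We use a duality of a familiar type, which exchanges the order of the matrix with the power of the determinant; compare \cite{fk}. For matrices with independent entries, the second moment is also the starting point of \cite{hansong}.

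\begin{proof}[Proof of Lemma \ref{lem:upper-short}]
Let $Q$ be an $m\times m$ matrix of independent centered circular Gaussians of variance $1/n$, and let $Q'=\sum_aS_a^*QS_a=S^*(\overline C\circ Q)S$. We claim that
\begin{equation}\label{duality}
\E|\det(z-Y)|^2=\E\det(q+QQ'^*)^n .
\end{equation}
Introduce anticommuting $m$-vectors $\psi_i,\bar\psi_i,\phi_i,\bar\phi_i$ for $1\le i\le n$. Then $|\det(z-Y)|^2$ is the Berezin integral of $\exp\{\bar\psi(z-Y)\psi+\bar\phi(\bar z-Y^*)\phi\}$. Averaging over the $G_a$ replaces the terms containing $Y$ in the exponent by
\[
\frac1n\sum_{a,i,j}(\bar\psi_iS_a\psi_j)(\bar\phi_jS_a^*\phi_i)=-\frac1n\sum_{s,t}\alpha_{st}\beta_{st},
\]
where
\[
\alpha_{st}=\sum_i\bar\psi_{i,s}\phi_{i,t},\qquad
\beta_{st}=\sum_{a,j}(\bar\phi_jS_a^*)_t(S_a\psi_j)_s .
\]
These elements are even, so
\begin{align*}
\exp\Big\{-\frac1n\sum_{s,t}\alpha_{st}\beta_{st}\Big\}
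&=\E\exp\sum_{s,t}\big(Q_{st}\alpha_{st}-\overline{Q_{st}}\beta_{st}\big)\\
&=\E\exp\sum_i\big(\bar\psi_iQ\phi_i-\bar\phi_iQ'^*\psi_i\big).
\end{align*}
The Berezin integral now factors over $i$. Each factor equals
\[
\det\begin{pmatrix}z&Q\\-Q'^*&\bar z\end{pmatrix}=\det(q+QQ'^*),
\]
which proves \eqref{duality}.

Since $|C_{st}|\le1$, we have $\|Q'\|_\HS\le\|Q\|_\HS$. The Cauchy--Binet formula, followed by the Cauchy--Schwarz and arithmetic-geometric mean inequalities, gives
\[
|\det(q+QQ'^*)|\le\det(q+QQ^*)^{1/2}\det(q+Q'Q'^*)^{1/2}\le\Big(q+\frac{\gamma}{mn}\Big)^m .
\]
Here $\gamma=n\|Q\|_\HS^2$ is a Gamma variable with parameter $m^2$. For $x\ge0$ and $0<\beta<1$,
\[
q+x\le\beta^{-1}(q+\beta x)\le\beta^{-1}e^{2U(z)+\beta x}.
\]
Thus the right side of \eqref{duality} is at most $e^{2mnU(z)}\beta^{-mn}(1-\beta)^{-m^2}$. Choose $\beta=n/(n+m)$.
\end{proof}

\subsection{An Integral over Positive Matrices}

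Let $\ud g=\prod_i\ud g_{ii}\prod_{i>j}\ud^2g_{ij}$ be Lebesgue measure on positive definite $m\times m$ matrices. Define
\[
\ud\sigma(g)=(\det g)^{-m}\ud g,\qquad h(g)=(1+\log^+\|g\|)^{-2m}.
\]
The next proof uses the same Jacobian as the derivation of the Ginibre eigenvalue density from the Schur form.

\begin{lemma}\label{lem:orbit}
If $W$ is an $m\times m$ matrix with distinct eigenvalues $t_1,\dots,t_m$, then
\[
\int\frac{h(g)\det g}{\det(g+I)}\left(\frac{\det g}{\det(g+WgW^*)}\right)^{2m}\ud\sigma(g)
\le\frac{2^m(\pi/m)^{m(m-1)/2}}{\prod_{i>j}|t_i-t_j|^2}.
\]
\end{lemma}

\begin{proof}
The integral is unchanged by a unitary conjugation of $W$, so we may assume that $W$ is lower triangular. Write $g=TDT^*$, where $T$ is lower triangular with unit diagonal and $D=\diag(d_1,\dots,d_m)$. Then $\ud g=\prod_kd_k^{2(m-k)}\ud d_k\,\ud T$.

The matrix $B=T^{-1}WT$ is lower triangular with diagonal $t_1,\dots,t_m$. For $i>j$, the equation $TB=WT$ shows that $B_{ij}-(t_i-t_j)T_{ij}$ is a polynomial in the entries of $T$ that are closer to the diagonal than $T_{ij}$. Hence $T\mapsto(B_{ij})_{i>j}$ is a bijection with real Jacobian $\prod_{i>j}|t_i-t_j|^2$. Passing from $B$ to $A=D^{-1/2}BD^{1/2}$ multiplies the volume element by $\prod_{i>j}d_j/d_i=\prod_kd_k^{m-2k+1}$. Therefore
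\[
\ud\sigma(g)=\frac{\ud A}{\prod_{i>j}|t_i-t_j|^2}\prod_{k=1}^m\frac{\ud d_k}{d_k},
\qquad
\frac{\det(g+WgW^*)}{\det g}=\det(I+AA^*),
\]
where $\ud A$ is Lebesgue measure on the entries below the diagonal.

The number $d_k$ is the minimum of $x^*gx$ over vectors with $x_k=1$ and $x_l=0$ for $l>k$. It follows that $d_k\le\|g\|$ and $\det(g+I)\ge\prod_k(1+d_k)$. Consequently
\[
\frac{h(g)\det g}{\det(g+I)}\le\prod_{k=1}^m\frac{d_k}{(1+d_k)(1+\log^+d_k)^2}.
\]
The integral of the right side against $\prod_k\ud d_k/d_k$ is at most $2^m$.

It remains to integrate over $A$. For $1\le r\le m$, let $I_r$ be the supremum, over all choices of the diagonal, of $\int\det(I+AA^*)^{-(m+r)}\ud A$ for lower triangular $A$ of order $r$. Clearly $I_1\le1$. Let $x\in\C^{r-1}$ be the part of the first column of $A$ below the diagonal. Let $A'$ be the lower right block of order $r-1$, and put $R=I+A'A'^*$. Then
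\[
\det(I+AA^*)=\big(1+|A_{11}|^2+x^*R^{-1}x\big)\det R,
\]
and
\[
\int_{\C^{r-1}}(1+x^*R^{-1}x)^{-(m+r)}\ud x=\frac{\pi^{r-1}\Gamma(m+1)}{\Gamma(m+r)}\det R .
\]
Hence $I_r\le(\pi/m)^{r-1}I_{r-1}$, and $I_m\le(\pi/m)^{m(m-1)/2}$.
\end{proof}

\subsection{The Weighted Negative Moment}

\begin{proof}[Proof of Lemma \ref{lem:lower-short}]
Note that $m\log(en)\le Km^2\log(en/m)$. If $q\ge1$ or $q<3m/n$, the lemma follows from \eqref{trivial}. We therefore assume that $3m/n\le q<1$.

Identify $\C^{mn}$ with the space of $m\times n$ matrices $V$, the $t$-th row being the $t$-th block. Let $M=Y-z$, which is invertible almost surely. Let $Z$ be an independent $m\times n$ matrix of independent centered circular Gaussians of variance $1/n$, and let $\varphi$ be its density. Put $V_0=M^{-1}Z$. A change of variables gives
\begin{equation}\label{def-J}
J:=\E\big[|\det M|^{-2}h(V_0V_0^*)\big]=\int h(VV^*)\,\E\varphi(MV)\,\ud V .
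\end{equation}

We first show that the weight $h$ costs little. We have $\log^+\|M^{-1}\|\le mn\log^+\|M\|-\ell(z)$. By \eqref{trivial}, this implies $\E\log^+\|V_0V_0^*\|\le Kn^3$. Two applications of Jensen's inequality give
\begin{equation}\label{jensen}
2\E\ell(z)\ge-\log J+\E\log h(V_0V_0^*)\ge-\log J-Km\log(en).
\end{equation}

Next we compute $J$. Fix $V$ and put $g=VV^*$. The columns of $YV+Z$ are independent circular Gaussian vectors with covariance $\Sigma/n$, where
\[
\Sigma=\Phi(g)+I,\qquad \Phi(g)=C\circ(SgS^*).
\]
The quantity $\E\varphi(MV)$ is the density of $YV+Z$ at $zV$, namely
\[
(n/\pi)^{mn}(\det\Sigma)^{-n}\exp\{-nq\tr(\Sigma^{-1}g)\}.
\]
By the complex Wishart formula \cite{goodman}, the image of $\ud V$ under $V\mapsto VV^*$ is
\[
\frac{\pi^{mn-m(m-1)/2}}{\prod_{j=0}^{m-1}\Gamma(n-j)}(\det g)^n\,\ud\sigma(g).
\]
Moreover $1/\Gamma(n-j)\le n^{j+1}/n!\le n^{j+1}(e/n)^n$. If $y_1,\dots,y_m>0$ are the eigenvalues of $\Sigma^{-1}g$, we conclude that
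\begin{equation}\label{J-bound}
J\le\frac{e^{mn}n^{m(m+1)/2}}{\pi^{m(m-1)/2}}\int h(g)\prod_{i=1}^m\big(y_ie^{-qy_i}\big)^n\ud\sigma(g).
\end{equation}

Oppenheim's inequality \cite{horn} states that $\det(C\circ B)\ge\det B\prod_tC_{tt}$ for positive semidefinite $B$ and $C$. It gives $\det\Sigma\ge\det g$, that is, $\prod_iy_i\le1$. Also $ye^{1-y}\le\min\{1,ey/(1+y)\}$ for $y>0$, and $nq\ge2m+1$. Hence
\begin{align}
\prod_i\big(y_ie^{-qy_i}\big)^n
&=e^{-qmn}\Big(\prod_iy_i\Big)^{n(1-q)}\prod_i\big(y_ie^{1-y_i}\big)^{nq}\nonumber\\
&\le e^{-qmn+3m^2}\left(\frac{\det g}{\det(g+\Sigma)}\right)^{2m+1}\nonumber\\
&\le e^{-qmn+3m^2}\frac{\det g}{\det(g+I)}\left(\frac{\det g}{\det(g+\Phi(g))}\right)^{2m}.\label{pointwise}
\end{align}

We now replace $\Phi$ by conjugation with a single matrix. Let $\xi\in\C^m$ be a circular Gaussian vector with covariance $C$, and let $W=2^{-1/2}\diag(\xi)S$. Then $\Phi(g)=2\E\,WgW^*$. Since $\E\log^+(1/|\xi_t|)\le1/2$, the event $\prod_t|\xi_t|\ge e^{-m}$ has probability at least $1/2$. Let $\E'$ be the expectation over $\xi$ conditioned on this event. Then $\Phi(g)\ge\E'WgW^*$ in the positive semidefinite order. Concavity of $\log\det$ and convexity of the exponential imply
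\begin{equation}\label{single}
\left(\frac{\det g}{\det(g+\Phi(g))}\right)^{2m}\le\E'\left(\frac{\det g}{\det(g+WgW^*)}\right)^{2m}.
\end{equation}
The eigenvalues $t_i$ of $W$ are the $m$-th roots of $2^{-m/2}\prod_t\xi_t$. On the conditioning event their common modulus $\tau$ is at least $e^{-3/2}$, so
\[
\prod_{i>j}|t_i-t_j|^2=m^m\tau^{m(m-1)}\ge e^{-3m^2/2}.
\]
Combining \eqref{J-bound}, \eqref{pointwise}, \eqref{single} and Lemma \ref{lem:orbit}, we find
\[
\log J\le mn(1-q)+m\log n+\frac{m(m-1)}2\log\frac nm+Km^2 .
\]
Since $2U(z)=q-1$, the lemma follows from \eqref{jensen}.
\end{proof}

\section{Proof of Lemmas \ref{lem:upper-long} and \ref{lem:lower-long}}\label{sec:long}

A \emph{$k$-frame} is an $n\times k$ matrix with orthonormal columns. Determinants of order zero equal $1$.

\subsection{Cutting a Word}

\begin{lemma}\label{lem:cut}
Let $B_1,\dots,B_r$ be deterministic matrices of order $n$, where $r\ge1$. Let $b_1,\dots,b_r$ be letters, not necessarily distinct, and let $F,H$ be $k$-frames. For $\lambda\ne0$,
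\begin{multline*}
\E\log|\det(G_{b_1}B_1\cdots G_{b_r}B_r-\lambda)|\\
\ge(n-k)\log|\lambda|+\sum_{i=1}^r\log|\det(F^*B_iH)|-rn .
\end{multline*}
\end{lemma}

\begin{proof}
Put $Z_b=H^*G_bF$, $G_b'=HZ_bF^*$ and $G_b''=G_b-G_b'$. The families $(G'_b)$ and $(G''_b)$ are independent. Hence $(G_b'+\zeta G_b'')_b$ has the same law as $(G_b)_b$ whenever $|\zeta|=1$. After this substitution the determinant is a polynomial in $\zeta$, so the logarithm of its modulus is subharmonic. Averaging over the unit circle shows that the expectation does not increase when every $G_b$ is replaced by $G_b'$.

After the replacement, the determinant equals $(-\lambda)^{n-k}\det(T-\lambda)$, where
\[
T=Z_{b_1}(F^*B_1H)\,Z_{b_2}(F^*B_2H)\cdots Z_{b_r}(F^*B_rH).
\]
Multiplying all the $Z_b$ by one phase shows that the law of $T$ is invariant under multiplication by a phase. As in \eqref{trivial}, this gives $\E\log|\det(T-\lambda)|\ge\E\log|\det T|$. Finally, $\log|\det T|$ is a sum over the factors of $T$, and $\E\log|\det Z_b|\ge-n$ by \eqref{logdet}.
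\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper-long}]
Let $B$ be a product of $L\le\sqrt n$ consecutive factors, and let $G$ be a Ginibre matrix independent of $B$. Condition on $B$. Choose $k$ attaining the maximum in \eqref{def-N} for $N(B,z^L)$, and let $F,H$ consist of the top $k$ left and right singular vectors of $B$. Lemma \ref{lem:cut} with $r=1$ gives
\[
N(B,z^L)\le n+\E_G\log|\det(GB-z^L)|\le n+\tfrac12\log\E_G|\det(GB-z^L)|^2 .
\]
Choose $z'$ with $(z')^{L+1}=z^L$. Then $(L+1)U(z')\le LU(z)$. This is an equality for $|z|\ge1$, and it is the arithmetic-geometric mean inequality otherwise. Apply Lemma \ref{lem:upper-short} to the $L+1$ factors of $GB$ at the point $z'$. Using \eqref{elementary}, we obtain
\[
\E\big(N(B,z^L)-LnU(z)\big)^+\le K\big(n+L^2\log(en)\big).
\]
Split $P$ into at most $1+2m/\sqrt n$ such blocks, and add these bounds using \eqref{weyl}.
\end{proof}

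\subsection{Volume Growth along a Run}

A $k$-dimensional subspace with $k$ of order $n$ would reveal a repeated matrix completely after a few steps. We avoid this by reducing the growth of volumes to the trajectory of one vector.

\begin{lemma}\label{lem:run}
Let $B=G_{b_L}\cdots G_{b_1}$, where $L\ge1$ and no letter occurs more than $p$ times. Let $1\le k\le n-p$, and let $H$ be an independent uniformly distributed $k$-frame. Then
\[
\E\log\det(H^*B^*BH)\ge L\sum_{i=n-k+1}^n\log\frac{i-p}n .
\]
\end{lemma}

\begin{proof}
If $T$ is positive definite of order $k$, the average of $(x^*Tx)^{-k}$ over the unit sphere of $\C^k$ is $1/\det T$. This follows by evaluating $\int e^{-x^*Tx}\ud x$ in polar coordinates. Hence
\begin{equation}\label{one-vector}
\E\det(H^*B^*BH)^{-1}=\E|Bv_0|^{-2k},
\end{equation}
where $v_0$ is an independent uniform unit vector in $\C^n$.

For $1\le t\le L$, define
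\[
v_t=G_{b_t}v_{t-1},\qquad \mathcal V_t=\operatorname{span}\{v_{s-1}:s<t,\ b_s=b_t\},
\]
and put $\mathcal V_{L+1}=\{0\}$. Each of these spaces has dimension at most $p-1$. Let $\rho_t$ be the distance from $v_{t-1}$ to $\mathcal V_t$, so that $\rho_1=1$ and $\rho_{L+1}=|Bv_0|$.

Reveal the vectors in order. Each step reveals the action of one matrix on one vector that is already known. By induction and unitary invariance, the vectors $v_0,\dots,v_{t-1}$ determine $G_{b_t}$ on $\mathcal V_t$, while its restriction to $\mathcal V_t^\perp$ keeps its original Gaussian law. Conditionally on these vectors, $v_t$ is therefore Gaussian with covariance $(\rho_t^2/n)I$.

The space $\mathcal V_{t+1}$ is determined by the same vectors. Project $v_t$ onto a subspace of $\mathcal V_{t+1}^\perp$ of dimension $n-p+1$. The Gaussian measure of a ball of given radius is largest when the ball is centered at the mean. Thus
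\[
\E\big[\rho_{t+1}^{-2k}\mid v_0,\dots,v_{t-1}\big]
\le\rho_t^{-2k}\,\frac{n^k\,\Gamma(n-p+1-k)}{\Gamma(n-p+1)}
=\rho_t^{-2k}\prod_{i=n-k+1}^n\frac n{i-p}.
\]
Iterate over $t$, insert the result in \eqref{one-vector}, and apply Jensen's inequality.
\end{proof}

\subsection{The Lower Bound for Words}

\begin{proof}[Proof of Lemma \ref{lem:lower-long}]
By \eqref{trivial}, we may assume that $0<q=|z|^2<1$. Put
\[
\kappa=\log(e/q),\qquad j=\lceil nq\rceil,\qquad k=n-j,\qquad \omega=\sum_{i=j+1}^n\log\frac in\le0 .
\]
Comparison with an integral gives $\omega\ge-n+j-j\log(j/n)$. The quantity $j\log(j/(nq))$ is at most $2$ if $nq\ge1$, and at most $\kappa$ if $nq<1$. Therefore
\begin{equation}\label{omega}
\omega+j\log q\ge2nU(z)-2\kappa .
\end{equation}

Let $F,H$ be independent uniform $k$-frames, independent of the matrices. Let $B$ be the product along a run of length $L$ in which the largest multiplicity of a letter is $p$. We claim that
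\begin{equation}\label{run-bound}
\E\log\det(H^*B^*BH)\ge L\omega-K\kappa L\big(\min\{p,n\}+\log(en)\big).
\end{equation}
This is clear if $L=0$ or $k=0$. Otherwise, if $p\le j/2$, it follows from Lemma \ref{lem:run} and
\[
\sum_{i=j+1}^n\log(1-p/i)\ge-2p\log(n/j)\ge-2p\kappa .
\]
If $p>j/2$, we use that a factor $G$ multiplies every $k$-dimensional volume by at least $|\det G|/\|G\|^j$. By \eqref{logdet} and the standard bound $\E\|G\|\le K$, the left side of \eqref{run-bound} is at least $-L(n+\log(en)+Kj)$. On the other hand,
\[
\omega=\log\frac{n!}{n^n}-\log\frac{j!}{n^j}\le-n+\log(en)+j\kappa .
\]
Since $j\le2\min\{p,n\}$ in this case, \eqref{run-bound} follows.

Next, for any fixed $k$-frame $H'$ we have $\E\log|\det(F^*H')|\ge-n$. To see this, write the first $k$ columns of a Ginibre matrix as $FT$, with $T$ upper triangular with positive diagonal. Then $H'^*FT$ is distributed as the matrix $Z$ in \eqref{logdet}, while $\E\log\det T\le0$ by the inequalities of Hadamard and Jensen. Taking for $H'$ a frame of the range of $BH$, we get
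\begin{equation}\label{angle}
2\E\log|\det(F^*BH)|\ge\E\log\det(H^*B^*BH)-2n .
\end{equation}

Now choose $\mathcal A$ attaining the minimum in \eqref{def-delta}. A cyclic rotation of $w$ does not change $\ell(z)$. We may thus write $P=G_{b_1}B_1\cdots G_{b_r}B_r$, where $b_i\in\mathcal A$ and $B_i$ is the product along the $i$-th run. The $B_i$ involve only letters outside $\mathcal A$. Apply Lemma \ref{lem:cut} with $\lambda=z^m$, conditionally on the $B_i$ and on $F,H$. By \eqref{run-bound} and \eqref{angle},
\[
2\E\ell(z)\ge mj\log q+\omega\sum_iL_i-K\kappa\sum_iL_i\big(\min\{p_i,n\}+\log(en)\big)-4rn .
\]
Since $\omega\le0$, we have $\omega\sum_iL_i\ge m\omega$. Using \eqref{omega} and \eqref{def-delta}, we conclude that
\[
2\E\ell(z)\ge2mnU(z)-K\kappa m\big(n\delta_n(w)+\log(en)\big).
\]
As $\kappa\le3\log(e+1/|z|)$, the proof is complete.
\end{proof}

\end{document}
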